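\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KFr}{\mathbf{KFr}}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\kf}{\mathsf{f}}
\newcommand{\kr}{\mathsf{r}}
\newcommand{\ki}{\mathsf{i}}
\newcommand{\cc}{\circledcirc}

\title[Profinite transitive modal algebras]{Coexactness and descent for profinite transitive modal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{profiniteness, transitive modal logics, Barr exactness, effective descent}
\subjclass[2020]{03B45, 18E08, 18B25, 18F20}

\begin{document}

\begin{abstract}
The profinite algebras of a normal modal logic with the finite model property are dual to its locally finite Kripke frames. De Berardinis proved that this category of frames is Barr exact for exactly five extensions of $\mathsf{S4}$, and left open the case of $\mathsf{K4}$ and the question of almost Barr exactness. We classify the Barr exact extensions of $\mathsf{K4}$. They are the logics with finite amalgamation in which every p-morphism out of a rooted frame is determined by its value at the root. We describe such frames by four local conditions, and the logics by systems of such frames. There are continuum many of these logics, and the characterization fails without transitivity. We also prove that $\mathsf{K4}$, $\mathsf{GL}$, $\mathsf{S4}$ and $\mathsf{Grz}$ are almost Barr exact, and that exactly $25$ extensions of $\mathsf{S4}$ are.
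\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a normal modal logic with the finite model property. De Berardinis and Ghilardi showed that profinite $L$-algebras are dual to the category $L\KFr_\lf$ of locally finite Kripke frames for $L$ \cite{DG24}, and that they are the Lindenbaum algebras of an infinitary calculus for $L$ \cite{DG25}. As in the finitary theory of Ghilardi and Zawadowski \cite{GZ}, exactness properties of the category translate into definability properties of the calculus. Above $\mathsf{K4}$, regularity corresponds to interpolation. Barr exactness asks, in addition, that every provable equivalence relation between tuples of propositions have the form $\bigwedge_i(\varphi_i(X_0)\leftrightarrow\varphi_i(X_1))$.

De Berardinis \cite{DB} settled both properties above $\mathsf{S4}$: his lists contain fifty regular logics, five of which are Barr exact. He left two problems open. The first is the classification above $\mathsf{K4}$, where he showed that $\mathsf{GL.3}$ and its extensions of bounded depth are Barr exact. The second is to find the logics that are \emph{almost Barr exact}, meaning that the category is regular and its regular epimorphisms are effective descent morphisms. Almeida and De Berardinis \cite{AD} have since proved that $\mathsf{S5}$ is almost Barr exact. To our knowledge, it is the only known example that is not Barr exact.

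Our main result (Theorem~\ref{thm:main}) classifies Barr exactness on the whole of $\operatorname{NExt}\mathsf{K4}$. Call a frame \emph{rigid} if every p-morphism out of one of its rooted generated subframes is determined by its value at a root. Then $L\KFr_\lf$ is Barr exact if and only if it is regular and all its frames are rigid. We make both conditions concrete. Rigidity amounts to four local conditions on the successors of a point. The Barr exact logics are the logics of certain finite \emph{systems} of rigid frames, together with the intersections of descending sequences of these. No finite list is possible, since there are continuum many such logics above $\mathsf{GL}$; the corresponding fact for interpolation is due to Maksimova \cite{Mak}. For serial logics we do obtain a list, consisting of five families. In contrast with the case of $\mathsf{S4}$, the resulting toposes need not be presheaf toposes.

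Our second result concerns descent. Every transitive logic whose frames are closed under pullbacks of graphs is almost Barr exact (Theorem~\ref{thm:horn}). This covers $\mathsf{K4}$, $\mathsf{GL}$, $\mathsf{S4}$ and $\mathsf{Grz}$, as well as $\mathsf{S5}$. Above $\mathsf{S4}$ we give the complete answer: exactly half of the fifty regular logics are almost Barr exact (Theorem~\ref{thm:descent}).

Section~\ref{sec:frames} fixes the setting and divides the points of a frame into sorts. Section~\ref{sec:rigid} describes the rigid frames. Section~\ref{sec:exact} relates rigidity to exactness and shows that transitivity is needed. The classification is completed in Section~\ref{sec:class}. Section~\ref{sec:descent} treats descent.

\section{Locally finite transitive frames}\label{sec:frames}

Except in Remark~\ref{rem:nontrans}, frames are transitive and locally finite, and $L$ is an extension of $\mathsf{K4}$ with the finite model property. We write $\C$ for $L\KFr_\lf$, and call $L$ regular, Barr exact, and so on, when $\C$ is. A \emph{point of $\C$} is a point of some frame in $\C$.

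We say that $x$ \emph{sees} $y$ if $x\prec y$, and put $x^\uparrow=\{y\mid x\prec y\}$ and $x^*=\{x\}\cup x^\uparrow$. Local finiteness means that each $x^*$ is finite. A \emph{morphism} is a p-morphism, that is, a function $f$ with $f(x^\uparrow)=f(x)^\uparrow$ for all $x$. The point $y$ is a \emph{strict successor} of $x$, written $x<y$, if $x\prec y$ and $y\nprec x$. It is an \emph{immediate successor} if, moreover, there is no $z$ with $x<z<y$. The \emph{cluster} $C(x)$ is $x^*$ without the strict successors of $x$; so an irreflexive point forms a cluster by itself. Every permutation of a cluster is an automorphism of the frame. Linear frames are written as words, starting from the root, with $\bullet$ for an irreflexive point, $\circ$ for a reflexive point and $\cc$ for a two-point cluster.

We use the following known facts.
\begin{enumerate}
\item[(F1)] The classes $L\KFr_\fin$ of finite $L$-frames are exactly the classes of finite frames closed under generated subframes, morphic images and finite disjoint unions \cite[Theorem 3.21]{BRV}. A frame is in $\C$ if and only if each of its subframes $x^*$ is.
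\item[(F2)] $\C$ is complete and cocomplete, and colimits are computed as in $\mathbf{Set}$ \cite{DG24}. The monomorphisms are the injective morphisms. The epimorphisms are the surjective morphisms, and they are all extremal \cite[Section 4.1]{DB}.
\item[(F3)] $\C$ is regular if and only if it satisfies (AP): any two surjections in $L\KFr_\fin$ with a common codomain can be completed to a commutative square of surjections in $L\KFr_\fin$. This is the dual of amalgamation for finite $L$-algebras \cite[Section 4.1]{DB}.
\item[(F4)] $\C$ is Barr exact if and only if it is a Grothendieck topos. This holds without transitivity \cite[Section 6]{DB}.
\end{enumerate}

By (F2), an equivalence relation on $W\in\C$ is a generated subframe $E$ of the categorical product $W\times W$, with projections $p_0,p_1$. For $u,v\colon Z\to W$, write $u\equiv v$ if $(u,v)$ factors through $E$. These equivalence relations on hom-sets are \emph{local}: they are preserved by precomposition, and reflected by precomposition with jointly surjective families. Conversely, every local family of equivalence relations arises in this way, from $E=\{e\mid p_0\equiv p_1\text{ on }e^*\}$.

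Let $q$ be the coequalizer of $E$. Then $E$ is effective if and only if $qu=qv$ always implies $u\equiv v$. Moreover, $q(w)=q(w')$ if and only if there is a \emph{path} from $w$ to $w'$. This is a sequence $e_1,\dots,e_n\in E$, with \emph{vertices} $w=w_0,\dots,w_n=w'$, such that $p_0(e_i)=w_{i-1}$ and $p_1(e_i)=w_i$.

The \emph{type} $t(x)$ of a point $x$ is its image in the terminal object of $\mathsf{K4}\KFr_\lf$. Morphisms preserve types. A morphism out of a terminal object is injective, and collapsing clusters is a morphism, so the clusters of the frame of types are singletons. Hence, if $x\prec y\prec z$ and $t(x)=t(z)$, then $t(y)=t(x)$.

\begin{definition}
A point is \emph{final}, or of \emph{kind} $\kf$, if none of its strict successors has its type. A non-final point is of kind $\kr$ if it is reflexive, and of kind $\ki$ otherwise. The \emph{sort} of a point is the pair formed by its type and its kind.
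\end{definition}

A non-final point has a reflexive type. An irreflexive point of reflexive type is of kind $\ki$. We call a morphism $f$ \emph{tight at $y$} if it maps $C(y)$ onto $C(f(y))$ and maps strict successors of $y$ to strict successors of $f(y)$.

\begin{lemma}\label{lem:tight}
Let $f\colon W\to V$ be a morphism and $x\in W$.
\begin{enumerate}
\item If $x$ is final, so is $f(x)$.
\item There is $y\in x^*$ such that $f(y)=f(x)$ and $f$ is tight at $y$. Any such $y$ has the sort of $f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Strict successors of $f(x)$ lift to strict successors of $x$, which gives (1). For (2), consider the points of $x^*$ sent into $C(f(x))$, and choose one of them, $y_0$, with no strict successor among them. Then $f$ maps $C(y_0)$ onto $C(f(x))$, and any $y\in C(y_0)$ with $f(y)=f(x)$ will do. If $f$ is tight at $y$, then $y$ is reflexive exactly when $f(y)$ is, and the strict successors of $y$ are mapped onto those of $f(y)$. So the sorts agree.
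\end{proof}

\begin{definition}
A point $x$ \emph{covers} a point $y$ if some morphism $x^*\to y^*$ sends $x$ to $y$. It \emph{dominates} a sort $s$ if it covers some point of sort $s$.
\end{definition}

For a sort $s$ with type $\sigma$, define a rooted frame $S_s$ as follows. If the kind is $\kf$, it is $\sigma^*$. If the kind is $\kr$ or $\ki$, it is $\sigma^*$ with a new root, respectively reflexive or irreflexive. For $y$ of sort $s$, let $\rho_y\colon y^*\to S_s$ send $C(y)$ to the root and every other point to its type. This is a morphism, tight at $y$. Thus a point dominates $s$ exactly when it covers the root of $S_s$.

\begin{lemma}\label{lem:dom}
A point $x$ dominates its own sort and the sort $(t(x),\kf)$. It dominates $(t(x),\kr)$ if it sees a point of that sort. It dominates no other sort.
\end{lemma}

\begin{proof}
The first claim is witnessed by the identity and by $t$. If $x$ sees a point $a$ of sort $s=(t(x),\kr)$, send the points of $x^*$ that see $a$ to the root of $S_s$, and the other points to their types. This is a morphism. For the last claim, use Lemma~\ref{lem:tight}: if an image of $x$ has kind $\ki$, then so has $x$; if it has kind $\kr$, then $x$ sees a point of the same sort as that image.
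\end{proof}

\section{Rigid frames}\label{sec:rigid}

\begin{definition}
A frame is \emph{rigid} if, for each of its points $x$, any two morphisms $x^*\to W$ that agree at $x$ are equal.
\end{definition}

Rigidity passes to generated subframes, morphic images and disjoint unions. To describe it explicitly, call a strict successor $m$ of $x$ \emph{old} for $x$ if it is seen by a strict successor of $x$ whose type is not $t(m)$. Call it \emph{new} otherwise. Immediate successors are new, and so are all strict successors of type $t(x)$. Consider the following conditions on $x$.
\begin{enumerate}
\item[(R1)] $|C(x)|\le2$, and $|C(y)|=1$ whenever $x<y$.
\item[(R2)] If $m$ is new and final, then $x$ has at most one other strict successor of the sort of $m$, and that successor is old.
\item[(R3)] If $m$ is new and of kind $\kr$, then no other point of $x^*$ has the sort of $m$.
\item[(R4)] If $m$ is an immediate successor of kind $\ki$, then $m$ sees all the other strict successors of $x$ of its sort.
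\end{enumerate}

We first derive them from a weak form of rigidity:
\begin{enumerate}
\item[(T)] any two morphisms $x^*\to W$ in $\C$ that are tight at $x$ and agree on $C(x)$ are equal.
\end{enumerate}
For a reflexive type $\sigma$, let $[n]_\sigma$ be obtained from $\sigma^*$ by replacing $\sigma$ with a reflexive chain $n\prec\dots\prec1$.

\begin{lemma}\label{lem:local}
Suppose that $\C$ satisfies \textup{(T)}, has no cluster with more than two points, and contains no frame $[3]_\sigma$. Then every point of $\C$ satisfies \textup{(R1)--(R4)}.
\end{lemma}

\begin{proof}
If $x<y$ and $|C(y)|=2$, the transposition of $C(y)$ and the identity of $x^*$ contradict (T). This proves (R1).

Next, there are no points $a<b$ of the same sort $(\sigma,\kr)$. Otherwise we could map $a^*$ onto $[3]_\sigma$, sending $C(a)$ to $3$, the other points that see $b$ to $2$, the remaining points of type $\sigma$ to $1$, and the rest to their types.

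Fix a point $x$ and a type $\sigma$. Let $X$ be the set of strict successors of $x$ of type $\sigma$, with the induced relation, and assume $X\neq\emptyset$.

\smallskip
\emph{Claim. Two surjective morphisms $\phi,\psi\colon X\to V$ that agree on the old points are equal.}

Define $f$ on $x^*$ by $f(y)=\phi(y)$ if $y\in X$, by $f(y)=t(y)$ if $\sigma<t(y)$, and by $f(y)=y$ otherwise, taking the three ranges to be disjoint. For $y\in X$ we have $f(y^\uparrow)=\phi(y)^\uparrow\cup\{\tau\mid\sigma<\tau\}$, and for $\sigma<t(y)$ we have $f(y^\uparrow)=t(y)^\uparrow$. So $f(y^\uparrow)$ depends only on $f(y)$, and $f$ is a morphism onto a frame $W\in\C$. Define $g$ from $\psi$ in the same way.

We check that $g$ induces the same relation on the set $W$. This is clear on the first two ranges. A point $y$ of the third range either lies in $C(x)$ and sees all of $X$, or is a strict successor of $x$ of another type and sees only old points of $X$. In both cases $f(y^\uparrow)=g(y^\uparrow)$. Now $f$ and $g$ are tight at $x$ and agree on $C(x)$, so (T) proves the claim.
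\smallskip

We prove (R2) by induction on $|x^*|$. By (R1), and by (R2) at $y\in X$, the frame $y^*$ contains exactly one final point $\bar y$ of type $\sigma$. The map $y\mapsto\bar y$ is a morphism from $X$ onto its set $M$ of final points, and it sends old points to old points. The relation on $M$ is equality or is empty, so every function $M\to M$ is a morphism. If $M$ has two new points, compose $y\mapsto\bar y$ with their transposition and with the identity. If $M$ has a new point $m$ and two further points, compose with the two retractions that send $m$ to one of these and fix the rest. Either pair contradicts the claim.

For (R3), let $m\in X$ be new of kind $\kr$, and let $m'\neq m$ be a point of $x^*$ of the same sort. By (R1) and the second paragraph, $m'\in X$ and $m\nprec m'$. Define $\phi,\psi\colon X\to\circ\circ$ as follows. The map $\phi$ sends to the root exactly the points that see $m'$, and $\psi$ exactly those that see $m$ or $m'$. Every point of $X$ sees a final point of $X$, and final points see neither $m$ nor $m'$. So both maps are surjective morphisms. They differ at $m$, and they differ only at points that see $m$, which are new. This contradicts the claim.

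For (R4), let $m\in X$ be an immediate successor of kind $\ki$, and suppose that $m'\in X\setminus m^*$ has kind $\ki$. Let $Y=\{y\in X\mid m'\in y^*\}$. Then $Y$ does not meet $m^*$, because $m$ is immediate. Let $V$ be $Y$ together with a reflexive point $0$ seen by all. Let $\phi\colon X\to V$ fix $Y$ and send the rest to $0$. Let $\psi$ agree with $\phi$, except that $\psi(m)=m'$. No point of $X$ sees $m$, and $m'$ sees only $0$ in $V$. So both maps are surjective morphisms, again contradicting the claim.
\end{proof}

\begin{proposition}\label{prop:rigid}
A frame is rigid if and only if all its points satisfy \textup{(R1)--(R4)}.
\end{proposition}

\begin{proof}
Both conditions concern the subframes $x^*$, so we may assume that the frame is finite. Suppose that it is rigid. By (F1), all frames of its logic are rigid, and in particular (T) holds. A cluster with three points admits a transposition fixing one of its points. The frame $[3]_\sigma$ has two morphisms onto $[2]_\sigma$ that agree at the root. So neither occurs, and Lemma~\ref{lem:local} applies.

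Conversely, assume (R1)--(R4), and let $f,g\colon x^*\to W$ agree at $x$. We may assume $W=f(x)^*$. We prove $f=g$ by induction on $|x^*|$. Thus, if $f$ and $g$ agree at a strict successor $y$ of $x$, they agree on $y^*$. By (R1) and Lemma~\ref{lem:tight},
\begin{equation}\label{eq:single}
x<y\quad\Longrightarrow\quad |C(f(y))|=|C(g(y))|=1 .
\end{equation}
The cluster $C(f(x))$ is either a singleton, or the bijective image of the two-point cluster $C(x)$ under both maps. In either case $f=g$ on $C(x)$.

Suppose $f\ne g$. Choose a type $\sigma$ at which they differ, such that they agree at all points of each type $\tau<\sigma$. By induction they agree at the old points of type $\sigma$. We now consider new points $m$ of type $\sigma$.

Let $m$ be final. By (R2), the final points of type $\sigma$ in $x^*$ are $m$ and at most one old point. By Lemma~\ref{lem:tight}, both $f$ and $g$ map this set onto the set of final points of type $\sigma$ in $W$. Since they agree at the old point, if there is one, $f(m)=g(m)$.

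Let $m$ have kind $\kr$. If $W$ has a point of the sort of $m$, it equals both $f(m)$ and $g(m)$, by (R3) and Lemma~\ref{lem:tight}. Otherwise $f(m)$ and $g(m)$ are final. Take a final $\bar m\in m^*$ of type $\sigma$. By \eqref{eq:single} and the previous case, $f(m)=f(\bar m)=g(\bar m)=g(m)$. So $f$ and $g$ agree at all reflexive points of type $\sigma$.

Let $m$ be an immediate successor of kind $\ki$. We show that $f(m)\in g(m)^*$. If $f(m)$ is reflexive, then $f(m)=f(y)=g(y)$ for some reflexive $y\in m^*$. If $f(m)$ is irreflexive, it has kind $\ki$, and it differs from $f(x)$. So $f(m)=g(y)$ for some $y\ne x$ of the sort of $m$, and $y\in m^*$ by (R4). By symmetry $g(m)\in f(m)^*$, and \eqref{eq:single} gives $f(m)=g(m)$.

Every new point of type $\sigma$ lies in $m^*$ for some immediate successor $m$ of type $\sigma$. Hence $f$ and $g$ agree at all points of type $\sigma$, a contradiction.
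\end{proof}

\section{Coexactness}\label{sec:exact}

We start with necessity. The two equivalence relations in the next proof are modelled on the counterexamples of \cite[Section 5]{DB}.

\begin{proposition}\label{prop:nec}
If $\C$ is Barr exact, then all its frames are rigid.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rigid}, it suffices to verify the hypotheses of Lemma~\ref{lem:local}.

For (T), let $f,g\colon x^*\to W$ be tight at $x$ and agree on $C(x)$. Let $W'$ be the set of strict successors of $f(x)$. For $u,v\colon Z\to W$, put $u\equiv v$ if, for each $z\in Z$, either $u=v$ on $z^*$ or both $u(z)$ and $v(z)$ lie in $W'$. This is a local equivalence relation; let $q$ be its coequalizer. For $x<y$ we have $f\equiv g$ on $y^*$. Therefore $qf=qg$, and effectiveness gives $f\equiv g$. Since $f(x)\notin W'$, we get $f=g$.

Next, suppose that $C(x)$ has three distinct points. Let $\gamma$ be the automorphism of $x^*$ that permutes them cyclically. For $u,v\colon Z\to x^*$, put $u\equiv v$ if on each $z^*$ we have $v=\gamma^ku$ for some $k$. The coequalizer of this local equivalence relation identifies the three points. So it coequalizes the identity and a transposition of two of them. These are not equivalent, contradicting effectiveness.

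Finally, suppose that $[3]_\sigma\in\C$. Let $\alpha,\beta\colon[3]_\sigma\to[2]_\sigma$ be the surjective morphisms with $\alpha(2)=1$ and $\beta(2)=2$. By (AP) there are surjections $u,v\colon P\to[3]_\sigma$ with $\alpha u=\beta v$. At a point of type $\sigma$, the value of $(u,v)$ is one of
\[(3,3),\quad(3,2),\quad(2,1),\quad(1,1).\]
Send such a point to $4,3,2,1$ respectively, and the other points to their types. The first two pairs are determined by their second coordinate, and the last two by their first coordinate. It follows that we obtain a morphism from $P$ onto $[4]_\sigma$. But $[4]_\sigma$ has two morphisms onto $[3]_\sigma$ that are tight at the root: one identifies $3$ with $2$, and the other identifies $2$ with $1$. This contradicts (T).
\end{proof}

In the presence of rigidity, amalgamation reduces to a condition that involves no commutative square. It is a sorted version of the joint covering property that occurs in the study of toposes of monoid actions (see \cite[Section 3]{Ye2}).

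\begin{definition}
$\C$ satisfies (JC) if, whenever $x,y$ are points of $\C$ and $x$ dominates the sort of $y$, some point of $\C$ covers both $x$ and $y$.
\end{definition}

\begin{proposition}\label{prop:jc}
Suppose that all frames in $\C$ are rigid. Then \textup{(AP)} and \textup{(JC)} are equivalent. When they hold, the common cover in \textup{(JC)} can be chosen of the sort of $x$.
\end{proposition}

\begin{proof}
Assume (AP), and let $x$ dominate the sort $s$ of $y$. Take $f\colon x^*\to S_s$ sending $x$ to the root, and surjections $u\colon P\to x^*$ and $v\colon P\to y^*$ with $fu=\rho_yv$. By Lemma~\ref{lem:tight} there is $c\in P$ of the sort of $x$ with $u(c)=x$. Then $v(c)\in C(y)$. Composing $v$ with a permutation of $C(y)$ shows that $c$ covers $y$ as well.

Assume (JC), and let $f\colon F\to W$ and $g\colon G\to W$ be surjections of finite frames in $\C$. Given $x\in F$, choose $y\in G$ of the sort of $f(x)$ with $g(y)=f(x)$. There are a point $c$ and morphisms $u\colon c^*\to F$ and $v\colon c^*\to G$ with $u(c)=x$ and $v(c)=y$. Rigidity gives $fu=gv$. Do this for every point of $F$, and symmetrically for every point of $G$. The disjoint union of the frames $c^*$ completes the square.
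\end{proof}

\begin{proposition}\label{prop:suff}
If all frames in $\C$ are rigid and \textup{(JC)} holds, then $\C$ is Barr exact.
\end{proposition}

\begin{proof}
Regularity follows from Proposition~\ref{prop:jc} and (F3). Let $E$ be an equivalence relation on $W$, with coequalizer $q$. Let $u,v\colon Z\to W$ satisfy $qu=qv$, and let $z\in Z$. By locality, it suffices to show that $u\equiv v$ on $z^*$. Choose a path $e_1,\dots,e_n$ from $u(z)$ to $v(z)$.

Suppose first that one point $c$ covers all of $z,e_1,\dots,e_n$, by morphisms $h,h_1,\dots,h_n$. Rigidity gives
\[uh=p_0h_1,\qquad p_1h_i=p_0h_{i+1},\qquad p_1h_n=vh\]
(or just $uh=vh$, if $n=0$). By transitivity $uh\equiv vh$. Since $h$ maps onto $z^*$, we are done.

It remains to find a path with such a common cover. If some point of $\C$ dominates the sorts of $z,e_1,\dots,e_n$, repeated use of (JC) provides one. All these points have the same type $\sigma$. By Lemma~\ref{lem:dom}, this settles the case in which all points of $\C$ of type $\sigma$ are final. It also settles the case in which some point of sort $(\sigma,\ki)$ sees a point of sort $(\sigma,\kr)$.

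In the remaining case, a point of type $\sigma$ dominates only its own sort and $(\sigma,\kf)$, and some such point $x$ is not final. Then every final point $y$ of type $\sigma$ has $|C(y)|=1$. Indeed, a common cover of $x$ and $y$ is not final, so by Lemma~\ref{lem:tight} the cluster $C(y)$ is the image of the cluster of one of its strict successors, and (R1) applies. Together with (R2), this shows that for each $y$ of type $\sigma$ there is exactly one final point $\bar y\in y^*$ of type $\sigma$. Morphisms commute with $y\mapsto\bar y$.

Call $e_i$ \emph{bad} if $z$ does not dominate its sort. Consider a vertex of the path that is the image both of a bad $e_i$ and of either $z$ or an $e_j$ that is not bad. Its sort is dominated by the bad $e_i$ and by $z$, so it is final. Hence replacing each bad $e_i$ by $\bar e_i$ gives another path from $u(z)$ to $v(z)$. Now $z$ dominates all the sorts on the path.
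\end{proof}

\begin{remark}\label{rem:nontrans}
Without transitivity, Barr exactness is not equivalent to rigidity together with (AP), and both implications fail. Here $x^*$ denotes the subframe generated by $x$. By J\'onsson's lemma, the finite rooted frames of the logic of a finite frame are images of its generated subframes.

Let $H=\{a,a',b,e\}$, where $a$ and $a'$ see only $b$, the point $b$ sees exactly $a,a',e$, and $e$ sees nothing. The transposition of $a$ and $a'$ fixes the root $b$, so $H$ is not rigid. The finite rooted frames of its logic are $H$, its quotient by this transposition, and $\{e\}$. A locally finite frame for this logic therefore amounts to a $\mathbb Z/2$-set (the copies of $a$ and $a'$), a set (the copies of $e$), and an invariant map from the first to the second. Morphisms correspond to the maps that preserve this structure. So the category is a presheaf topos.

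Now let $H'=\{x,y\}$ with $x\prec y$, $y\prec x$ and $y\prec y$. The finite rooted frames of its logic are $H'$ and $\circ$. They are rigid, and (AP) holds. Each of them has at most one morphism to $H'$. So $H'\to\circ$ is monic and epic, but not invertible. By (F4), the category is not Barr exact.
\end{remark}

\section{The classification}\label{sec:class}

\subsection{Systems of frames}

We now describe the classes of rigid frames that satisfy (JC). By Lemma~\ref{lem:dom}, the conditions in the next definition can be checked by inspection when the family is finite.

\begin{definition}
A \emph{system} is a family $(P_s)_{s\in\Sigma}$, indexed by a set of sorts, where $P_s=r_s^*$ is a finite frame satisfying (R1)--(R4) whose root $r_s$ has sort $s$. We require, for each point $y$ of each member of the family, that
\begin{enumerate}
\item the sort of $y$ belongs to $\Sigma$;
\item $r_s$ covers $y$ whenever $r_s$ dominates the sort of $y$.
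\end{enumerate}
The \emph{logic of the system} is the logic of the frames $P_s$.
\end{definition}

\begin{proposition}\label{prop:system}
The following are equivalent:
\begin{enumerate}
\item $L$ is the logic of a system;
\item $\C$ is Barr exact and, for each sort $s$, it has only finitely many frames $y^*$ with $y$ of sort $s$, up to isomorphism;
\item $\C$ is a presheaf topos.
\end{enumerate}
The system is then unique up to isomorphism: $P_s$ is the largest of the frames in \textup{(2)}.
\end{proposition}

\begin{proof}
Assume (1). By (F1), all frames in $\C$ are rigid, and each point $y$ of $\C$ is covered by a point of the system. By Lemma~\ref{lem:tight} we may take that point to have the sort of $y$. So the two conditions defining a system hold for all points $y$ of $\C$. If $x$ has sort $s$ and dominates the sort of $y$, then $r_s$ covers both. Thus (JC) holds, and (2) and the last assertion follow.

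The frames $P_s$ are connected and generate the topos $\C$. They are also projective. Given a surjection $g\colon W\to V$ and $f\colon P_s\to V$, choose $w\in W$ of the sort of $f(r_s)$ with $g(w)=f(r_s)$. Then $r_s$ covers $w$, and by rigidity the covering morphism lifts $f$. A Grothendieck topos generated by a set of connected projectives is a presheaf topos \cite[Section C2.2]{Joh}. This gives (3).

Assume (3), and let $s$ be the sort of a point of $\C$. Some connected projective $P$ maps onto $S_s$. It is a retract of one of its rooted generated subframes, so it is finite. For $y$ of sort $s$, lift $P\to S_s$ along $\rho_y$. The image of the lifting meets $C(y)$, so it is all of $y^*$. Thus $|y^*|\le|P|$, which gives (2).

Assume (2). By Propositions~\ref{prop:nec} and~\ref{prop:jc}, for each sort $s$ that occurs in $\C$ there is a point $r_s$ of sort $s$ covering all points of that sort. If $r_s$ dominates the sort of $y$, then $r_s$ and $y$ have a common cover of sort $s$, so $r_s$ covers $y$. Hence the frames $r_s^*$ form a system, and its logic is $L$.
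\end{proof}

\begin{lemma}\label{lem:approx}
Let $\C$ be Barr exact and let $F\in\C$ be finite. Then the logic of the powers $F,F^2,F^3,\dots$, computed in $\C$, is the logic of a finite system.
\end{lemma}

\begin{proof}
Let $n=|F|$, and assume $n\geq1$. Take $x\in F^k$. By rigidity, two projections that agree at $x$ agree on $x^*$. So at most $n$ of them are distinct on $x^*$, and $x^*$ embeds in $F^n$.

Let $x,y\in F^n$ have the same sort and the same $n$ coordinates. Take a common cover $c$, with morphisms $u,v\colon c^*\to F^n$. By rigidity $u$ and $v$ have the same components, so $x=y$. Hence $|F^n|\le3n^n$, and the logic $L'$ of the powers has finitely many finite rooted frames.

By Propositions~\ref{prop:suff} and~\ref{prop:system}, it remains to check (JC) for $L'$. Let $x,y$ be points of $L'$-frames, with $x$ dominating the sort of $y$. They are covered by points $x',y'\in F^n$, and we may take $y'$ of the sort of $y$. These have a common cover in $\C$. Its image in $F^n\times F^n$ is a common cover lying in an $L'$-frame.
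\end{proof}

We can now collect the results.

\begin{theorem}\label{thm:main}
For an extension $L$ of $\mathsf{K4}$ with the finite model property, the following are equivalent:
\begin{enumerate}
\item $L\KFr_\lf$ is Barr exact;
\item $L\KFr_\lf$ is a Grothendieck topos;
\item finite $L$-algebras have the amalgamation property and all finite $L$-frames are rigid;
\item all points of finite $L$-frames satisfy \textup{(R1)--(R4)}, and \textup{(JC)} holds;
\item $L=\bigcap_kL_k$, where $L_0\supseteq L_1\supseteq\cdots$ are logics of finite systems.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is (F4). By (F3) and Proposition~\ref{prop:nec}, (1) implies (3). Conditions (3) and (4) are equivalent by Propositions~\ref{prop:rigid} and~\ref{prop:jc}, and they imply (1) by Proposition~\ref{prop:suff}.

Assume (1). Enumerate the finite $L$-frames up to isomorphism, and let $F_k$ be the disjoint union of the first $k$. Each power of $F_k$ embeds in the same power of $F_{k+1}$. So Lemma~\ref{lem:approx} gives a descending sequence as in (5).

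Assume (5). By (F1), $L\KFr_\fin$ is the union of the increasing sequence of classes $L_k\KFr_\fin$. Each of them satisfies (4), and hence so does the union.
\end{proof}

\subsection{Extensions of $\mathsf{GL}$}

In irreflexive frames all points are final, and two points have the same type exactly when they have the same depth. The new successors of a point are its immediate successors.

\begin{corollary}\label{cor:GL}
The Barr exact extensions of $\mathsf{GL}$ correspond bijectively to the finite or infinite sequences $P_1,P_2,\dots$ of finite rooted irreflexive frames, taken up to isomorphism, such that $P_n$ has depth $n$ and
\begin{enumerate}
\item each rooted generated subframe of $P_n$ of depth $k<n$ is an image of $P_k$;
\item each immediate successor of the root of $P_n$ shares its depth with at most one other point, and that point is not an immediate successor of the root.
\end{enumerate}
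There are continuum many such logics, and all of them give presheaf toposes.
\end{corollary}

\begin{proof}
By (R2), a point of a rigid irreflexive frame has at most one immediate successor of each depth. So there are finitely many such rooted frames of each depth, and Proposition~\ref{prop:system} applies. Condition (2) is (R2) at the root. By (1) and induction on $n$, the other points generate rigid frames. Thus these sequences are exactly the systems of irreflexive frames.

Given $A\subseteq\{3,4,\dots\}$, let $P_n$ be the chain $\bullet^n$, to which we add, when $n\in A$, a point that sees nothing and is seen only by the root. Conditions (1) and (2) hold, and different sets $A$ give different sequences.
\end{proof}

\subsection{Serial logics}

Let $\mathsf{D4}=\mathsf{K4}+\Diamond\top$. Let $F(m,j,k)$ be the chain $\bullet^{m+j+k}\circ$ with one more reflexive point $a$. This point is seen by the first $m$ irreflexive points, and it sees the last $k$ of them and the top. We require $j=0$ if $m=0$, so that the frame is rooted. Note that $F(m,0,k)=\bullet^m{\circ}\bullet^k\circ$.

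\begin{corollary}\label{cor:D4}
The consistent Barr exact extensions of $\mathsf{D4}$ are the logics of the following families. The parameters $J,K,M,N$ are natural numbers or $\omega$, and $j,k,m,n$ range over natural numbers.
\begin{enumerate}
\item[(i)] $\{\cc\}$;
\item[(ii)] $\{\bullet^n\circ\mid n\le N\}$;
\item[(iii)] $\{\bullet^n\circ\mid n\le N\}\cup\{c\,{\bullet^k}\circ\mid k\le K\}$, with $K\le N$ and $c\in\{\circ,\cc\}$;
\item[(iv)] $\{\bullet^m{\circ}\bullet^k\circ\mid m\le M,\ k\le K\}$, with $M\geq1$ and $K\le M$;
\item[(v)] $\{F(1,j,0)\mid j\le J\}$, with $J\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
There is only one type, and all strict successors are new. By (R2) and (R3), a rigid rooted frame has one final cluster and at most one cluster of kind $\kr$. By (R4) and induction, its irreflexive points form a chain. Taking (R1) into account, the rigid rooted frames are $\cc$, $\bullet^n\circ$, $\cc\,{\bullet^k}\circ$ and $F(m,j,k)$.

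We compute their images. A morphism is injective on the points with irreflexive image, since these form a chain. So a morphism out of $F(m,j,k)$ collapses a generated subframe to the top, and may also collapse onto $a$ an upper segment of the points that see $a$. The latter is possible only if all $j$ middle points go to the top. Hence the images are the frames $\bullet^n\circ$ with $n\le m+j$, and the frames $F(m',j',k')$ with $m'\le m$, $j'\le j$, $k'\le k$ and
\begin{equation}\label{eq:images}
j'>0\ \Rightarrow\ m'=m,\qquad k'>0\ \Rightarrow\ j'=j .
\end{equation}
Similarly, the images of $\bullet^n\circ$ are the $\bullet^{n'}\circ$ with $n'\le n$. Those of $\cc\,{\bullet^k}\circ$ are $\circ$ and the $c\,{\bullet^{k'}}\circ$ with $k'\le k$ and $c\in\{\circ,\cc\}$.

Let $\C$ be Barr exact. If $\cc\in\C$, we are in case (i), since every point dominates the sort of a point of $\cc$ and no other rigid rooted frame maps onto $\cc$. Assume $\cc\notin\C$. If $\C$ has no $F(m,j,k)$ with $m\ge1$, then (JC) says that the frames with a root of kind $\kr$ are directed under covering. This gives (ii) or (iii).

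Otherwise some point dominates all three sorts. Then all rooted frames in $\C$ are directed under covering, and those of the form $F(m,j,k)$ with $m\ge1$ are cofinal. Such a frame has the generated subframes $F(1,j,k)$, $F(0,0,k)$ and $\bullet^k\circ$. If $j>0$ for some member, applying \eqref{eq:images} to $F(1,j,k)$ shows that $m\le1$ for all members. If $k>0$ for some member, applying it to $F(0,0,k)$ shows that $j=0$ for all members. So either $j=0$ throughout, or we are in case (v). The first alternative gives (iv), where $K\le M$ because each $\bullet^k\circ$ must be covered.

Conversely, the same description of images shows that the rooted frames generated by each family satisfy (JC).
\end{proof}

The inconsistent logic, case (i), and cases (ii) and (iii) with $N=0$ are the five logics of \cite{DB}. By Proposition~\ref{prop:system}, the topos is a presheaf topos exactly when all parameters are finite.

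\section{Descent}\label{sec:descent}

A morphism $W\to V$ is an \emph{effective descent morphism} if the pullback functor $\C/V\to\C/W$ is monadic. Let $B$ be an object over $V$, and let $R\subseteq B\times_VB$ be an equivalence relation. Its pullback $R\times_VW$ is the equivalence relation on $B\times_VW$ that relates $(u,h)$ and $(v,h')$ when $u\equiv v$ and $h=h'$. We use the following form of a standard criterion.

\begin{lemma}\label{lem:criterion}
A regular category is almost Barr exact if and only if, for every regular epimorphism $W\to V$ and every $R$ as above, effectiveness of $R\times_VW$ implies effectiveness of $R$.
\end{lemma}

\begin{proof}
Embed the category $\C$ in its exact completion $\mathbf D$ as a regular category \cite{Lack}. The embedding is full and preserves finite limits and regular epimorphisms. Each object of $\mathbf D$ is a quotient $B/R$ of an equivalence relation in $\C$, and it lies in $\C$ exactly when $R$ is effective in $\C$. Regular epimorphisms are effective descent morphisms in $\mathbf D$. So, by \cite[Section 3]{JST}, $W\to V$ is one in $\C$ if and only if every $Y\in\mathbf D/V$ with $Y\times_VW\in\C$ lies in $\C$. Finally, $(B/R)\times_VW$ is the quotient of $R\times_VW$.
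\end{proof}

\subsection{A sufficient condition}

Our tool is a functorial choice of amalgams, similar in spirit to the stationary independence relations of \cite{TZ}. A \emph{tight cover} is a surjection $p\colon W\to Q$ of rooted frames in $\C$ that is tight at a root. We write $D$ for the root cluster of $Q$.

\begin{definition}
A \emph{lifting functor} for a tight cover $p\colon W\to Q$ is a functor $\Phi\colon\C/Q\to\C/Q$ with natural morphisms $\pi\colon\Phi Z\to Z$ and $\lambda\colon\Phi Z\to W$ over $Q$, subject to the following condition. For each $d\in D$ there is a nonempty set $I_d$ such that the points of $\Phi Z$ over $d$ are the pairs $(z,i)$ with $z$ over $d$ and $i\in I_d$, and
\[\pi(z,i)=z,\qquad\Phi f(z,i)=(f(z),i).\]
\end{definition}

\begin{lemma}\label{lem:lifting}
If $\C$ is regular and every tight cover has a lifting functor, then $\C$ is almost Barr exact.
\end{lemma}

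\begin{proof}
Let $W'\to V$ be surjective, and let $R$ be an equivalence relation on $B$ over $V$ such that $R\times_VW'$ is the kernel pair of a morphism $\kappa$. Pulling $W'$ back to the coequalizer of $R$, we may assume that the structure map $q\colon B\to V$ is this coequalizer. Let $u,v\colon Z\to B$ satisfy $qu=qv$. We must show that $u\equiv v$. By locality we may assume $Z=z^*$, and we argue by induction on the size of $Q=qu(Z)$.

By Lemma~\ref{lem:tight}, some generated subframe $W$ of $W'$ is a tight cover of $Q$. Let $\Phi$ be a lifting functor for it. Let $B_0\subseteq B$ and $R_0\subseteq R$ be the inverse images of $Q$, and let $\gamma$ be the composite of $(\pi,\lambda)\colon\Phi B_0\to B\times_VW'$ with $\kappa$. By naturality,
\[\gamma\circ\Phi u=\kappa\circ(u\pi,\lambda),\qquad\gamma\circ\Phi v=\kappa\circ(v\pi,\lambda).\]
We claim that these two morphisms are equal.

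If $x\in\Phi Z$ does not lie over $D$, then $u\pi\equiv v\pi$ on $x^*$ by induction. So they agree at $x$. Now let $x=(y,i)$ lie over $d\in D$. Take a path $e_1,\dots,e_n$ from $u(y)$ to $v(y)$; it lies in $R_0$, over $d$. Since $p_0\pi\equiv p_1\pi$ on $\Phi R_0$, we have $\gamma\circ\Phi p_0=\gamma\circ\Phi p_1$. Evaluating at the points $(e_k,i)$ gives $\gamma(u(y),i)=\gamma(v(y),i)$. This proves the claim.

By the choice of $\kappa$, we get $u\pi\equiv v\pi$. The image of $\pi$ contains $z$, so $\pi$ is surjective and $u\equiv v$. Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

The \emph{graph pullback} $Z\otimes_QW$ is the set-theoretic pullback with the product relation. Its projections are morphisms, and it is functorial in $Z$. It is the amalgam used in \cite[Section 4.1]{DB}, and the monoidal pullback of \cite{Ye1}.

\begin{theorem}\label{thm:horn}
If $L\KFr_\lf$ is closed under graph pullbacks, then it is almost Barr exact. In particular, $\mathsf{K4}$, $\mathsf{D4}$, $\mathsf{GL}$, $\mathsf{S4}$, $\mathsf{Grz}$ and $\mathsf{S5}$ are almost Barr exact.
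\end{theorem}

\begin{proof}
Graph pullbacks witness (AP). Moreover, $Z\mapsto Z\otimes_QW$ is a lifting functor, with $I_d=p^{-1}(d)$. For the examples, note that graph pullbacks preserve universal Horn conditions and seriality.
\end{proof}

\subsection{Extensions of $\mathsf{S4}$}

In a preorder, final points and their clusters are called \emph{external}, and the others \emph{internal}. Let $\mathsf U(k,m,n)$ be the logic of the finite rooted preorders that have at most $k$ external clusters, external clusters of size at most $m$, and internal clusters of size at most $n$. Let $\mathsf B(k,m,n)$ be the logic of those among them of depth at most $2$. By \cite[Section 4.3]{DB}, the regular extensions of $\mathsf{S4}$ are:
\begin{itemize}
\item the inconsistent logic, and $\mathsf{Grz.3}$;
\item the three logics of depth one, with clusters of size at most $m\in\{1,2,\omega\}$;
\item the $27$ logics $\mathsf B(k,m,n)$ with $k,m,n\in\{1,2,\omega\}$;
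\item the $18$ logics $\mathsf U(k,m,n)$ with $k\in\{1,\omega\}$ and $m,n\in\{1,2,\omega\}$.
\end{itemize}

\begin{proposition}\label{prop:neg}
The logics $\mathsf B(k,2,n)$, $\mathsf U(k,2,n)$, $\mathsf U(k,m,2)$ and $\mathsf B(2,m,n)$ are not almost Barr exact.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion}, with $W=B$ in each case. For $\mathsf B(k,2,n)$ and $\mathsf U(k,2,n)$, let $B\to V$ be $\cc\to\circ$. For $\mathsf U(k,m,2)$, let it be $\cc\circ\to\circ\circ$.

In a frame over $V$, call a cluster \emph{critical} if it lies over the root of $V$ and none of its strict successors does. Morphisms over $V$ map critical clusters onto critical clusters, and every critical cluster in the image is obtained in this way. If $Z$ maps to $B$ over $V$, the bound on cluster size forces each critical cluster of $Z$ to map bijectively onto $\cc$. Put $u\equiv v$ if $u,v\colon Z\to B$ have the same composite to $V$ and agree on the critical clusters. This is a local equivalence relation $R$.

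The frame obtained by adding a reflexive root to $B$ lies in $\C$. Its two retractions onto $B$ are equivalent, so the coequalizer of $R$ identifies the two points of $\cc$. But their transposition is not equivalent to the identity. Hence $R$ is not effective.

Colour a critical cluster of $B\times_VW$ by $0$ if the two projections agree on it, and by $1$ otherwise. Let $\kappa(x)$ be the set of colours of the critical clusters in $x^*$. Order the image $K$ of $\kappa$ by reverse inclusion. Then $\kappa\colon B\times_VW\to K$ is a morphism, so $K\in\C$. Two morphisms $(u,h)$ and $(v,h)$ have the same composite with $\kappa$ exactly when they induce the same colours on critical clusters, that is, when $u\equiv v$. So $R\times_VW$ is the kernel pair of the morphism to $K\times W$ given by $\kappa$ and the projection. It is therefore effective.

For $\mathsf B(2,m,n)$, let $B$ be the fork, with a root and two external points, and let $V=\circ\circ$. Put $u\equiv v$ if $u$ and $v$ have the same composite to $V$ and agree on $z^*$ for each $z$ over the root of $V$. The coequalizer of this local equivalence relation $R$ identifies the two external points. Their transposition is not equivalent to the identity, so $R$ is not effective.

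If $x\in B\times_VW$ lies over the root of $V$, then $x^*$ consists of $C(x)$ and exactly two external clusters. So on $x^*$ the two projections either agree or differ by the transposition. Let $K\in\C$ have two incomparable reflexive points below the two external points of $W$. Send $x$ to one or the other of them, according to this alternative. Send each remaining point of $B\times_VW$ to its projection in $W$. This is a morphism to $K$ whose kernel pair is $R\times_VW$.
\end{proof}

\begin{theorem}\label{thm:descent}
An extension of $\mathsf{S4}$ with the finite model property is almost Barr exact if and only if it is one of the following $25$ logics:
\begin{enumerate}
\item the inconsistent logic, or one of the three regular logics of depth one;
\item $\mathsf{Grz.3}$;
\item $\mathsf B(k,m,n)$, with $k,m\in\{1,\omega\}$ and $n\in\{1,2,\omega\}$;
\item $\mathsf U(k,m,n)$, with $k,m,n\in\{1,\omega\}$.
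\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:neg} excludes all other regular logics. Those in (1) are Barr exact, except for $\mathsf{S5}$, which is covered by Theorem~\ref{thm:horn}. An external point of a graph pullback is a pair of external points. So graph pullbacks preserve the conditions $k=1$ and $m=1$. They also preserve the condition that all clusters are singletons. Theorem~\ref{thm:horn} thus covers (4), unless $(m,n)=(\omega,1)$. For the remaining logics we construct a lifting functor for each tight cover $p\colon W\to Q$. We write $q$ for the structure map of $Z\in\C/Q$.

\smallskip
\emph{The case $Q=D$.} Then $W$ is a cluster too. If external clusters are singletons, $p$ is invertible and we take $\Phi Z=Z$. Otherwise $m=\omega$. Choose a finite set $I$ and a surjection $\ell\colon Q\times I\to W$ with $p\ell(d,i)=d$. Let $\Phi Z$ be the set $Z\times I$, with
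\[(z,i)\prec(z',i')\iff z\prec z'\text{ and }(i=i'\text{ or }z'\text{ is external}).\]
The frame $(z,i)^*$ is $z^*$ with enlarged external clusters, so $\Phi Z\in\C$. The maps $\pi(z,i)=z$ and $\lambda(z,i)=\ell(q(z),i)$ are morphisms. So is $\Phi f=f\times I$, because external points are preserved by $f$ and lift to external points (Lemma~\ref{lem:tight}).

From now on $D$ is internal, and so are all points over $D$. We take $I_d=p^{-1}(d)$, and $\pi,\lambda$ will be the two projections.

\smallskip
\emph{The logics in \textup{(3)}.} Let $\Phi Z$ be the subframe of $Z\otimes_QW$ generated by the points over $D$. The strict successors of these points are pairs of external points. So the depth is at most $2$, and the bounds $k$ and $m$ are respected. The bound $n$ can fail only if $n=2$, $|D|=1$ and $p^{-1}(D)=\{w,w'\}$ has two points. In that case, split each four-point cluster $\{z,z'\}\times\{w,w'\}$ over $D$ into two incomparable clusters,
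\[\{(z,w),(z',w')\}\quad\text{and}\quad\{(z,w'),(z',w)\}.\]
The projections remain morphisms. A morphism over $Q$ maps a two-point cluster over $D$ either bijectively onto a cluster or onto a singleton cluster. So $\Phi$ remains a functor.

\smallskip
\emph{The logic $\mathsf{Grz.3}$.} Here $W$ is a chain and $p^{-1}(D)$ is a singleton. Call $z\in Z$ \emph{maximal} if no strict successor of $z$ has the same image in $Q$. Call $w\in W$ \emph{least} if it is the least point of its fibre. Let $\Phi Z$ consist of the pairs $(z,w)\in Z\otimes_QW$ such that $z$ is maximal or $w$ is least, with the product order.

Consider two successors $(z_1,w_1)$ and $(z_2,w_2)$ of a point, with $z_1<z_2$. Either they lie over different points of $Q$, or $w_1$ is least. In both cases $w_1\prec w_2$. So $\Phi Z$ is locally linear. To lift a strict successor along $\pi$, pair it with the least point of the corresponding fibre. To lift a successor along $\lambda$, pair it with a maximal point. Finally, morphisms over $Q$ preserve maximal points, and maximal points lift to maximal points by Lemma~\ref{lem:tight}. So $\Phi f(z,w)=(f(z),w)$ is a morphism.

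\smallskip
\emph{The logics $\mathsf U(k,\omega,1)$.} In each external cluster $C$ of $W$, choose a subset that $p$ maps bijectively onto $p(C)$, and call its points \emph{marked}. Let $\Phi Z$ consist of the pairs $(z,w)\in Z\otimes_QW$ such that $z$ is external, or $w$ is marked, or $q(z)$ is internal. Give it the product relation, with one exception:
\[(z,w)\nprec(z',w)\quad\text{if $z\neq z'$, $z$ is external and $w$ is internal.}\]
The relation is transitive, because internal clusters of $W$ are singletons. If $z$ or $w$ is internal, the cluster of $(z,w)$ is a singleton. Pairs of external points are external, and they are related as in the graph pullback.

To lift $z'\in z^\uparrow$ along $\pi$, pair it with a point of $w^\uparrow$ over $q(z')$, chosen marked if $q(z')$ is external. To lift $w'\in w^\uparrow\setminus\{w\}$ along $\lambda$, pair it with a point of $z^\uparrow$ over $p(w')$, chosen external if $p(w')$ is external. So $\pi$ and $\lambda$ are morphisms. It follows that the bound $k$ is respected, and $\Phi Z\in\C$.

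It remains to check that $\Phi f(z,w)=(f(z),w)$ is a morphism. It is well defined, because $f$ preserves external points. Suppose that $(z,w)\prec(z',w)$, with $f(z)$ external and $w$ internal. Then $q(z)$ is external and $w$ is not marked, so $z$ is external and $z=z'$. Hence $\Phi f$ preserves the relation. Now let $(f(z),w)\prec(y,w')$. If $(y,w')=(f(z),w)$, it lifts to $(z,w)$. Otherwise choose $z'\in z^\uparrow$ with $f(z')=y$, and with $z'$ external if $y$ is. Then $(z',w')\in\Phi Z$. The exception cannot apply to $(z,w)$ and $(z',w')$, since it would then apply to their images. So $(z,w)\prec(z',w')$.

\smallskip
Lemma~\ref{lem:lifting} now applies in every case.
\end{proof}

\section{Conclusions}

Above $\mathsf{K4}$, the gap between regularity and Barr exactness is exactly rigidity. Rigid frames are simple enough for amalgamation among them to be described by systems, and this gives the classification of Theorem~\ref{thm:main}. Almost Barr exactness is much less restrictive. Above $\mathsf{S4}$, it fails for a regular logic only when a bound equal to $2$ is imposed on clusters that can have strict predecessors, or on the number of external clusters.

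We have not classified the regular or the almost Barr exact extensions of $\mathsf{K4}$. Remark~\ref{rem:nontrans} shows that a description of Barr exactness for non-transitive logics needs a different invariant. Finally, our descent theorems concern profinite algebras. They do not settle the question of Ghilardi and Zawadowski, recalled in \cite{AD}, whether the dual of finitely presented Heyting algebras is almost Barr exact.

\end{document}
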